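\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\pf}{\noindent{\em Proof: }}
\newcommand{\epf}{\hfill\hbox{\rule{3pt}{6pt}}\medskip}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\PP}{\mathbb P}
\newcommand{\exc}{{\rm exc}}

\begin{document}
\title{Supertrees of Slim and Almost Slim Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deciding whether a collection of unrooted phylogenetic trees has a
supertree is NP-complete. Gr\"unewald proved that a supertree exists if
the trees are binary and satisfy a Hall-type condition called slimness.
We show that all supertrees of a slim set can be listed in time
polynomial in their number and the number of taxa. We also show that a
single additional quartet destroys tractability. In particular, it is
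coNP-complete to decide whether $n-2$ quartets define a given tree on $n$
taxa, although the problem is known to be polynomial for $n-3$ quartets.
\end{abstract}

\section{Introduction}

Large evolutionary trees are often assembled from trees on overlapping
sets of taxa. The pieces may contradict each other, determine the answer,
or leave several answers open. One would like to know which case occurs
and what the answers are.

A {\em phylogenetic tree} $T$ has a labelled leaf set $L(T)$ and no vertex
of degree~2. It is {\em binary} if all interior degrees are~3. For
$S\subseteq L(T)$, the {\em restriction} $T|_S$ is the subtree spanned by
$S$ with its vertices of degree~2 suppressed, and $T$ {\em displays} each
of its restrictions. The {\em quartet} $ab|cd$ is the binary tree on four
leaves in which the path from $a$ to $b$ is disjoint from the path from
$c$ to $d$. Two leaves with a common neighbour of degree~3 form a
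{\em cherry}. A tree {\em refines} the trees obtained from it by
contracting interior edges.

Let $\cP$ be a set of binary trees, each with at least four leaves, and
let $L(\cP)$ be the union of their leaf sets. A {\em supertree} of $\cP$
is a phylogenetic tree on $L(\cP)$ that displays every member of $\cP$. We
call $\cP$ {\em compatible} if it has a supertree. If it has exactly one,
then $\cP$ is {\em definitive} and {\em defines} that tree. A binary tree
$T$ has $|L(T)|-3$ interior edges, and the {\em excess} of $\cP$ is
$$\exc(\cP)=|L(\cP)|-3-\sum_{T\in\cP}(|L(T)|-3).$$
The set $\cP$ is {\em excess-free} if this number is zero, and {\em slim}
if no non-empty subset has negative excess.

Compatibility is NP-complete for quartets \cite{s92}, and deciding whether
a quartet set defines a given tree is coNP-complete \cite{bls,hs}. These
results put no bound on the excess. On the other hand, Gr\"unewald
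\cite{g} proved that slim sets are compatible. He deduced the theorem of
B\"ocker, Dress and Steel \cite{bds}, which describes the definitive sets
of $n-3$ quartets on $n$ taxa, the least possible number. Such sets are
slim and can be recognized in polynomial time \cite{bbds}.

This settles whether a slim set has no supertree or exactly one. Our main
result finds all of them.

\begin{theorem}\label{list}
There is a deterministic algorithm that lists all supertrees of a slim set
of binary phylogenetic trees in time polynomial in the number of taxa and
the number of supertrees.
\end{theorem}

By stopping the algorithm at its time bound, one can decide in time
polynomial in $n$ and $K$ whether a slim set on $n$ taxa has at most $K$
supertrees. The recognition result of \cite{bbds} is the case $K=1$. For
rooted trees, efficient listing is classical \cite{nw}. For unrooted trees
there are practical methods \cite{ceh}, but no bound as in
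Theorem~\ref{list} can hold for all inputs unless ${\rm P}={\rm NP}$. Our
second result shows that this obstruction appears as soon as slimness
fails.

\begin{theorem}\label{sat}
From a Boolean formula $\varphi$ in conjunctive normal form one can
construct, in polynomial time, a set $Q$ of $n-2$ quartets on $n$ taxa
whose supertrees correspond bijectively to the satisfying assignments of
$\varphi$. Here $n$ is linear in the length of $\varphi$, every proper
subset of $Q$ is slim, and every taxon lies in at most nine quartets.
\end{theorem}

Theorem~\ref{list} is proved in Section~\ref{proof}. The algorithm is
combinatorial. It uses two reductions from \cite{g}, replacing an
excess-free subset by a tree and identifying two leaves, together with a
graph search in the spirit of tropical homotopy continuation \cite{j}. The
main difficulty is to bound the size of that graph, and we do this by
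intersection theory. In Section~\ref{almost} we prove Theorem~\ref{sat} by
elementary arguments and determine the complexity of definitiveness for
every fixed negative excess.

\section{Proof of Theorem \ref{list}}\label{proof}

Suppose that the neighbour of a leaf $x$ of a binary tree $T$ lies on the
path between two other leaves $s$ and $t$, and let $x'$ be a new leaf. In
a supertree of $T$ and $xx'|st$, the path from $x$ to $x'$ avoids the
vertex corresponding to that neighbour. Hence $T$ and $xx'|st$ define the
tree in which $x$ is replaced by the cherry $\{x,x'\}$. We call this
{\em doubling} $x$. Every binary tree arises from a tree with three leaves
by doublings. It is therefore defined by a set of quartets, one for each
interior edge, and this edge is the only one that separates the two pairs
of its quartet. We fix such a set for every tree under consideration.

We call $\cP$ {\em tight} if it is slim and excess-free. A tight set $\cP$
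with $|\cP|\ge2$ is {\em prime} if it has no excess-free subset $\cP'$
with $1<|\cP'|<|\cP|$. The excess is submodular (compare \cite{hms}), so
it can be minimized in polynomial time over the subsets that contain and
omit prescribed trees \cite{gls}. Thus we can test slimness, and find a
subset $\cP'$ as above if a tight set has one. Replacing $\cP'$ by any
binary tree on $L(\cP')$ gives a tight set again.

\begin{lemma}\label{extend}
A slim set $\cP$ can be extended in polynomial time to a tight set by
adding quartets on $L(\cP)$.
\end{lemma}
\pf
It suffices to show that $\exc(\cP)=0$ if no quartet can be added without
losing slimness. In that case any four leaves are covered by an
excess-free subset. Two excess-free subsets with at least three common
leaves have an excess-free union. This follows from submodularity if they
share a tree, and from the definition of the excess otherwise. Fixing
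three leaves and varying the fourth, we obtain an excess-free subset
covering $L(\cP)$. Hence $\exc(\cP)=0$.
\epf

For a prime set $\cP=\{T_1,T_2,\dots\}$ we use the following notation. Put
$L=L(\cP)$ and $n=|L|$. Let $x$ be a leaf that lies in as few trees as
possible, say in $T_1,\dots,T_r$. Since
$\sum_i|L(T_i)|=n-3+3|\cP|\le4(n-3)$, we have $r\le3$. If $r\ge2$, then
$|\cP|\ge3$, because two trees of a slim set cannot have the same leaves.
By primality, any two trees then share at most two leaves. So in all cases
there is a leaf $u\ne x$ of $T_1$ that lies in none of $T_2,\dots,T_r$.

Let $\cP^0$ arise from $\cP$ by restricting $T_1$ to $L(T_1)-x$, and let
$\cP^*$ arise from $\cP^0$ by renaming $x$ as $u$. The excess of a subset
drops by at most one in this process, and $\cP^*$ has $n-1$ leaves and
$n-4$ interior edges. Hence $\cP^*$ is tight. If the restriction of $T_1$
has only three leaves, we keep it in $\cP^0$ but discard it from $\cP^*$.
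By slimness, this does not change $L(\cP^*)$.

\medskip
Now let $\cP$ be any set of binary trees, and give its $k$ interior edges
distinct integer {\em ranks}. In a restriction of a ranked tree, every
interior edge receives the least rank on the corresponding path. This also
defines ranks on $\cP^0$ and $\cP^*$. A {\em ranked supertree} of $\cP$ on
$L\supseteq L(\cP)$ is a tree on $L$ with exactly $k$ interior edges,
carrying the same $k$ ranks, whose restriction to each $L(T)$, $T\in\cP$,
is $T$ with its ranks. We denote the set of these trees by $\cR(\cP)$. We
take $L=L(\cP)$, except that for $\cP^0$ we always include $x$.

An edge {\em cuts} a quartet if two of its leaves lie on each side, and it
{\em displays} the quartet if these are its two pairs. Let $q_1,\dots,q_k$
be the quartets fixed for the edges of $\cP$, in order of increasing rank.
A tree with interior edges $e_1,\dots,e_k$, in the same order, is a ranked
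supertree if and only if, for every $i$,
\begin{equation}\label{lex}
e_i \mbox{ displays } q_i \mbox{ and cuts none of } q_{i+1},\dots,q_k.
\end{equation}
Thus $e_i$ is the only edge outside $\{e_{i+1},\dots,e_k\}$ that displays
$q_i$. It follows that the underlying tree determines the ranks, and that
membership in $\cR(\cP)$ can be tested in polynomial time.

We recall some facts about the moduli space $M_L=\overline M_{0,L}$ of
complex stable rational curves with points marked by $L$ \cite{ke,kn}. It
is a smooth irreducible projective variety of dimension $|L|-3$. It has a
closed stratum $M(T)$ for every phylogenetic tree $T$ on $L$, whose
codimension is the number of interior edges, and $M(T')\subseteq M(T)$ if
and only if $T'$ refines $T$. The boundary divisors, given by the trees
with one interior edge, have normal crossings. The divisor of a split
$A|B$ is $M_{A+*}\times M_{B+*}$, where $*$ marks the node. There are
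forgetful morphisms $M_L\to M_S$ for $S\subseteq L$ with $|S|\ge3$, and
$M_L\to M_{L-x}$ is the universal curve. For a quartet $q$, the
cross-ratio of its leaves is a morphism $\chi_q:M_L\to\PP^1$. We normalize
it so that the three quartets on these leaves correspond to $0,1,\infty$,
with $q$ at $0$. Its zero divisor is then the reduced sum of the boundary
divisors whose edge displays $q$.

Consider the maps
$$f_{\cP}:M_L\to\prod_{T\in\cP}M_{L(T)}\qquad\mbox{and}\qquad
\chi=(\chi_{q_1},\dots,\chi_{q_k}):M_L\to(\PP^1)^k.$$
They differ by a birational map of the targets, since each doubling adds
one point and one cross-ratio that determines it. In particular, they have
the same general fibres.

The next lemma is essentially known. It iterates the recursion for
cross-ratio degrees in \cite{ggs,go} (see also \cite{bell}), and
degenerations of this kind are treated more generally in \cite{glrs}. We
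include a proof of the form we need.

\begin{lemma}\label{limit}
The class of a general fibre of $\chi$ is $\sum_{R\in\cR(\cP)}[M(R)]$.
Further, there is a sequence of points $c\to0$ along which $\chi^{-1}(c)$
converges to $\bigcup_{R\in\cR(\cP)}M(R)$ in the Hausdorff metric.
\end{lemma}
\pf
Write $\chi_i=\chi_{q_i}$. Let $\cR_j$ consist of the trees with $j$
interior edges that satisfy (\ref{lex}) for $i\le j$. For $R\in\cR_{j-1}$,
the zero divisor of $\chi_j$ on $M(R)$ is the reduced sum of the $M(R')$,
where $R'$ has one more edge and this edge displays $q_j$. Either
$R'\in\cR_j$, or some $\chi_i$ with $i>j$ is constantly $0$, $1$ or
$\infty$ on $M(R')$. Terms of the second kind vanish when multiplied by
the fibre class of $\chi_i$. Multiplying the $k$ fibre classes in turn
gives the first assertion.

Let $W_j$ be the part of $\bigcup_{R\in\cR_j}M(R)$ on which $\chi_i=c_i$
for all $i>j$. Fix general $c_{j+1},\dots,c_k$ and $R\in\cR_{j-1}$. Every
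irreducible component of $M(R)\cap\{\chi_i=c_i:i>j\}$ meets the open
stratum of $R$. On such a component, $\chi_j$ is therefore a non-zero
constant or an open map. By compactness and the description of the zeros
above, $W_{j-1}\to W_j$ as $c_j\to0$. Now choose $c_k,c_{k-1},\dots,c_1$
successively, each general and sufficiently small.
\epf

For tight $\cP$ we put $d(\cP)=\deg f_{\cP}=|\cR(\cP)|$.

\begin{lemma}\label{rec}
Let $\cP$ be tight.
\begin{enumerate}
\item[(a)] If $\cP'\subseteq\cP$ is excess-free, then $\cR(\cP)$ is the
disjoint union of the sets $\cR(\cP-\cP'+R')$ for $R'\in\cR(\cP')$.
\item[(b)] If $\cP$ is prime, then $d(\cP)\ge d(\cP^*)$.
\item[(c)] We have $d(\cP)\ge1$.
\end{enumerate}
\end{lemma}
\pf
Ranked restrictions can be composed. For $R\in\cR(\cP)$, every rank of
$\cP'$ therefore occurs in $R|_{L(\cP')}$, and this tree has no further
interior edges. So it belongs to $\cR(\cP')$, and (a) follows.

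For (b), let $D\cong M_{L-x}$ be the boundary divisor of the cherry
$\{x,u\}$. On $D$, the map $f_{\cP^0}$ equals $f_{\cP^*}$. Let $\xi$ be
the cross-ratio of a quartet $xu|vw$ with $v,w\in L(T_1)$. Birationally,
$f_{\cP}$ is $(f_{\cP^0},\xi)$, so $d(\cP)$ is the degree of $\xi$ on a
general fibre of $f_{\cP^0}$. This fibre has no component in the boundary,
and $\xi$ vanishes at its $d(\cP^*)$ points on $D$.

Part (c) is clear for one tree. It follows from (a) and (b) by induction
on $|\cP|+|L(\cP)|$.
\epf

By Lemmas \ref{extend} and \ref{rec}, $f_{\cP}$ is surjective for every
slim set $\cP$. For quartets this was proved by other methods in
\cite{bell,jk}.

From here until the end of Lemma~\ref{bound}, let $\cP$ be prime and put
$d=d(\cP)$. Each tree in $\cR(\cP^0)$ is binary except for one vertex of
degree~4. Let $G$ be the graph on $\cR(\cP^0)$ in which two trees are
adjacent if they have a common binary refinement.

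\begin{lemma}\label{graph}
Every tree in $\cR(\cP)$ refines a vertex of $G$. Every component of $G$
contains a tree obtained from a member of $\cR(\cP^*)$ by attaching $x$ to
the neighbour of $u$.
\end{lemma}
\pf
Exactly one rank of $\cP$ is absent from $\cP^0$. Contracting the edge of
this rank in a member of $\cR(\cP)$ yields a member of $\cR(\cP^0)$.

The components of $G$ correspond to the connected components of
$\bigcup_{R\in\cR(\cP^0)}M(R)$. Let $\chi$ be the cross-ratio map of
$\cP^0$. The divisor $D$ maps onto the target of $\chi$, since
$d(\cP^*)\ge1$. It therefore maps onto the Stein factorization of $\chi$,
and so it meets every connected component of every fibre. By the limit in
Lemma~\ref{limit}, every component of $G$ contains a tree $R$ with
$M(R)\cap D\neq\emptyset$. This means that a refinement of $R$ has the
cherry $\{x,u\}$. The tree $R$ itself does not have it, because each
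interior edge of $R$ displays a quartet of $\cP^0$, and no tree of $\cP^0$
contains both $x$ and $u$. Hence $x$ and $u$ are adjacent to the vertex of
degree~4, and deleting $x$ gives a member of $\cR(\cP^*)$.
\epf

We next bound the size of $G$. Let $Y$ be the target of $f_{\cP^0}$, which
has dimension $n-4$, and let $\Gamma$ be a general fibre. It is a smooth
projective curve. Its components are numerically equivalent, being general
fibres of the Stein factorization. By generic smoothness, $\Gamma$ misses
the strata of codimension two, meets only those boundary divisors that map
onto $Y$, and meets these transversally.

Let $A|B$ be the split of such a divisor. No tree of $\cP^0$ has two
leaves on each side. We say that a tree {\em belongs} to the side that
contains all but at most one of its leaves. Accordingly $Y=Y_A\times Y_B$,
and on the divisor $f_{\cP^0}$ is the product of two maps
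\begin{equation}\label{sides}
M_{A+*}\to Y_A\qquad\mbox{and}\qquad M_{B+*}\to Y_B.
\end{equation}
As the divisor has dimension $n-4$, both maps are surjective and
generically finite.

For every $i$, choose three leaves in $L(T_i)-x$. Contract a stable curve
onto the component on which these leaves have distinct images, and send
them to $0,1,\infty$. This gives every point $y$ of the curve an
{\em $i$-coordinate} $y^{(i)}\in\PP^1$. If $y$ is a leaf of the $i$-th
tree of $\cP^0$, then $y^{(i)}$ is constant on $\Gamma$. The function
$\xi=x^{(1)}$ has degree $d$ on $\Gamma$, so it is non-constant on every
component.

Let $g_{ij}$ be the M\"obius transformation that converts $j$-coordinates
into $i$-coordinates on a smooth marked curve. Let $C$ be a smooth
projective curve in $M_L$ or $M_{L-x}$ that meets the boundary
transversally and only at curves with one node. A boundary point of $C$
{\em separates} $i$ and $j$ if the two coordinates come from different
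components. Let $s_{ij}(C)$ be the number of such points. For every
constant $c\in\PP^1$, the function $g_{ij}(c)$ on $C$ has degree
\begin{equation}\label{degree}
\tfrac12 s_{ij}(C)-
\#\{\mbox{separating points where the node has $j$-coordinate }c\}.
\end{equation}
Indeed, near a separating point the node is smoothed by $zw=t$, where $t$
is a local parameter of $C$. Up to invertible holomorphic matrices on both
sides, $g_{ij}$ is then ${\rm diag}(t,1)$, and its kernel at $t=0$ is the
$j$-coordinate of the node. Elsewhere $g_{ij}$ is invertible. The
determinant is a quadric, so $g_{ij}:C\to\PP^3$ has degree $s_{ij}(C)/2$.
The two entries of $g_{ij}(c)$ have a simple common zero exactly where $c$
is the kernel, which gives (\ref{degree}).

We also need the following theorem of Serrano \cite{se}.

\begin{theorem}\label{serrano}
Let $C$ be a smooth irreducible curve on a smooth complex projective
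surface $\Sigma$. If $C^2>(d+1)^2$, then every morphism $C\to\PP^1$ of
degree $d$ extends to a morphism $\Sigma\to\PP^1$.
\end{theorem}

\begin{lemma}\label{second}
If $r\ge2$, then there is a leaf $y\notin L(T_1)$ such that $y^{(1)}$ has
degree at most $5d^2$ on $\Gamma$.
\end{lemma}
\pf
For $2\le j\le r$, call a boundary point of $\Gamma$ a {\em $j$-point} if
it separates $1$ and $j$ and has $x$ on the side of the first tree. Let
$\beta_j$ be the number of $j$-points. Applying (\ref{degree}) with
$c=x^{(j)}$ gives $s_{1j}(\Gamma)=2(d+\beta_j)$. Applying it again,
$y^{(1)}$ has degree at most $d+\beta_j$ for $y\in L(T_j)-L(T_1)$. So it
suffices to prove that $\beta_j\le4d^2$ for some $j$.

At a $j$-point, $x$ lies in a tree of $\cP^0$ that belongs to the side of
$x$. Otherwise, moving $x$ would contradict the generic finiteness of
(\ref{sides}). If $r=2$, it follows that $\beta_2=0$. If $r=3$, it follows
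that a 2-point has $x$ and the trees $1,3$ on one side and the tree $2$ on
the other, and symmetrically for a 3-point.

Let $r=3$ and assume $\beta_2,\beta_3>0$. The numbers $d,\beta_2,\beta_3$
are divided equally among the components of $\Gamma$. It is therefore
enough to prove the inequality on one component $C$, and for the rest of
this proof the three numbers refer to $C$.

Let $\pi:M_L\to M_{L-x}$ forget $x$. The curve $\pi(C)$ lies in a general
fibre of $M_{L-x}\to\prod_iM_{L(T_i)-x}$. Let $\Sigma$ be the component of
this fibre that contains it. Then $\Sigma$ is a smooth projective surface,
transversal to the boundary strata. Let $C(c_2,c_3)$ be the curve
$x^{(2)}=c_2$, $x^{(3)}=c_3$ in the irreducible threefold
$\pi^{-1}(\Sigma)$. Thus $C$ is a component of $C(c_2,c_3)$ for some
general $c_2,c_3$.

We claim that $\pi$ embeds $C(c_2,c_3)$ in $\Sigma$. On a stable curve of
$\Sigma$, the points with prescribed 2- and 3-coordinates form a connected
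set. This set is finite: that is clear on a smooth curve, and $\Gamma$ has
only finitely many boundary points. Hence it has at most one point. That
point is not a node, as $\Gamma$ misses the strata of codimension two. By
finiteness, the 2- or the 3-coordinate is non-constant on its component,
and so is a local coordinate there. Therefore $\pi$ is injective and
immersive on $C(c_2,c_3)$. We now regard these curves, for general
parameters, as curves in $\Sigma$. Their components are all numerically
equivalent.

At a 2-point we can slide $x$ along its component without changing
$x^{(2)}$. So all 2-points of $C$ lie on $C(c_2,c_3')$ for general $c_3'$,
a curve that meets $C$ only in the boundary. Hence
$C\cdot C(c_2,c_3')\ge\beta_2>0$. Two disjoint, numerically equivalent
components would have square zero. Consequently $C=C(c_2,c_3)$, the
general curve of the family is irreducible, and $C^2\ge\beta_2$. If
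$C^2\le(d+1)^2$, we are done. Otherwise, Theorem~\ref{serrano} extends
$\xi|_C$ to a morphism $\psi:\Sigma\to\PP^1$.

Let $F$ be a general fibre of $\psi$, so that $F\cdot C=d$. For general
$c_2'$, the function $g_{32}(c_2')$ has degree $s_{23}(F)/2$ on $F$, by
(\ref{degree}). Its level set at a general value $c_3'$ lies in
$F\cap C(c_2',c_3')$. Hence $s_{23}(F)\le2d$. Let $\mathcal E$ be the set
of irreducible boundary curves of $\Sigma$ that contain a 2-point of $C$.
Their general points separate $2$ and $3$. Therefore $\psi$ is
non-constant on at most $2d$ members of $\mathcal E$.

Let $E\in\mathcal E$, and let $A$ be the side of $x$ at a 2-point on $E$.
Among the trees of $\cP^0$ belonging to $A$, only $T_3$ contains $x$.
Forgetting $x$ in the first map of (\ref{sides}) thus lowers both
dimensions by one, and the resulting map is still surjective and
generically finite. So the marked component on the side $A-x$ is constant
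along $E$. In particular, its point with 3-coordinate $c_3$ has a constant
1-coordinate $\theta_E$. Let $\nu_E:E\to\PP^1$ be the 2-coordinate of the
node. It takes the general value $c_2$ at the 2-points on $E$, so it is
non-constant. If $m_E$ is its degree, then
$$\beta_2\le\sum_{E\in\mathcal E}m_E.$$

Take a general $c_2'$, put $C'=C(c_2',c_3)$, and let $\xi'$ be the
function $x^{(1)}$ on $C'$, which has degree $d$. The $m_E$ points of
$\nu_E^{-1}(c_2')$ lie on $C'$, and $\xi'=\theta_E$ at each of them. Hence
$m_E\le d$. If $\psi$ is constant on $E$, then its value is $\theta_E$, as
one sees at a 2-point. In that case $\xi'=\psi$ at these $m_E$ points, and
different curves $E$ give different points.

Finally, a 3-point of $C$ lies on $C'$ for every general $c_2'$. The value
of $\xi'$ there varies with $c_2'$, while that of $\psi$ does not. So
$\xi'$ and $\psi|_{C'}$ are different maps of degree $d$ on an irreducible
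curve, and they agree at no more than $2d$ points. Altogether,
$\beta_2\le2d\cdot d+2d\le4d^2$.
\epf

\begin{lemma}\label{bound}
The graph $G$ has at most $n^4d^3$ vertices.
\end{lemma}
\pf
We first show that the 1-coordinate of every leaf has degree at most
$5d^3$ on $\Gamma$. If $r=1$, the components of $\Gamma$ are fibres of the
map forgetting $x$, so only $\xi$ has positive degree. Let $r\ge2$, take
$y$ from Lemma~\ref{second}, and put $\eta=y^{(1)}$.

Fix $j\ne1$. Delete $T_j$ from $\cP$ and insert $y$ into $T_1$. The
resulting set is slim because $\cP$ is prime, so its forgetful map is
surjective. Let $V\supseteq\Gamma$ be the fibre obtained by prescribing
all factors of $Y$ except the $j$-th. The surjectivity implies that
$(\xi,\eta)$ maps every component of $V$ onto $\PP^1\times\PP^1$. Hence
the preimage in $V$ of the curve $(\xi,\eta)(\Gamma)$ has positive
codimension. If $\Gamma'\subseteq V$ is the fibre for a new general value
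of the $j$-th factor, then $(\xi,\eta)(\Gamma)$ and $(\xi,\eta)(\Gamma')$
have only finitely many common points. The divisor $(\xi,\eta)_*\Gamma'$
therefore pulls back to an effective divisor on $\Gamma$ of degree
$2\deg\xi\deg\eta\le10d^3$.

This divisor contains every boundary point of $\Gamma$ that separates $1$
and $j$. Indeed, keep the side of the first tree fixed. By the
surjectivity of (\ref{sides}), the other side can be changed so as to give
a point of $\Gamma'$, and no 1-coordinate is affected. Thus
$s_{1j}(\Gamma)\le10d^3$. Every leaf lies in a tree of $\cP^0$, so
(\ref{degree}) gives the asserted bound $5d^3$.

A cross-ratio is a quotient of two multilinear forms in four
1-coordinates, so its degree on $\Gamma$ is at most $20d^3$. The sum of
these degrees over all four-element subsets of $L$ is at most $n^4d^3$. By
Lemma~\ref{limit}, the class of $\Gamma$ is the sum of the classes
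$[M(R)]$ for $R\in\cR(\cP^0)$. Each of them contributes at least one,
through four leaves in the four directions from the vertex of degree~4.
\epf

Two different binary trees differ by a {\em nearest neighbour interchange}
if they refine a common tree that has one interior edge fewer. Such moves
need not connect all binary supertrees of a slim set, but ranked
supertrees provide enough starting points.

\begin{lemma}\label{islands}
Let $\cP\subseteq\cP^+$, where $\cP^+$ is tight and $L(\cP^+)=L(\cP)$.
Every binary supertree of $\cP$ can be reached from a member of
$\cR(\cP^+)$ by nearest neighbour interchanges through supertrees of
$\cP$.
\end{lemma}
\pf
Let $M_L\to\widehat M\to(\PP^1)^{n-3}$ be the Stein factorization of the
cross-ratio map $\chi$ of $\cP^+$. The second map is a finite surjection
from an irreducible variety to a smooth one, so it is open in the
classical topology. The $k$ cross-ratios of $\cP$ have a common zero set
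$\widehat Z\subseteq\widehat M$. Its preimage $Z$ is the union of the
strata of all supertrees of $\cP$, and the connected components of $Z$ are
the preimages of those of $\widehat Z$.

An irreducible component of $\widehat Z$ has codimension at most $k$. It
therefore maps onto $\{0\}^k\times(\PP^1)^{n-3-k}$ and contains a point
$z$ above $0$. Let $c\to0$ as in Lemma~\ref{limit}. By openness, there are
points of $\chi^{-1}(c)$ whose images tend to $z$. A subsequence converges
to a point $M(R)$ with $R\in\cR(\cP^+)$, and this point lies above $z$.
Hence every connected component of $Z$ contains a member of $\cR(\cP^+)$.

Two strata meet only if their trees have a common binary refinement, and
the binary refinements of any tree are connected by nearest neighbour
interchanges. The lemma follows.
\epf

We can now prove Theorem~\ref{list}. For a tight ranked set $\cP$ on $n$
leaves, compute $\cR(\cP)$ as follows.
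\begin{enumerate}
\item If $\cP$ has one member, return it.
\item If there is an excess-free $\cP'$ with $1<|\cP'|<|\cP|$, compute
$\cR(\cP')$ and then $\cR(\cP-\cP'+R')$ for every $R'\in\cR(\cP')$. Return
the union of the latter sets.
\item If $\cP$ is prime, compute $\cR(\cP^*)$ and attach $x$ to the
neighbour of $u$ in each of its members. Search $G$ from these vertices.
Return those binary refinements of the vertices found that lie in
$\cR(\cP)$.
\end{enumerate}
This is correct by Lemmas \ref{rec} and \ref{graph}. The neighbours of a
vertex of $G$ are found by refining it, contracting an edge and testing
(\ref{lex}). By Lemma~\ref{rec}, no recursive call returns more than
$d=d(\cP)$ trees. By Lemma~\ref{bound}, the work in each call, apart from
its subcalls, is polynomial in $n$ and $d$.

We claim that at most $(|\cP|-1)nd$ calls execute step 2 or 3. In step~2,
$\cP'$ has fewer than $n$ leaves, and the numbers $d(\cP-\cP'+R')$ add up
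to $d$. By induction, the number of such calls is at most
$$1+(|\cP'|-1)(n-1)d+(|\cP|-|\cP'|)nd\le(|\cP|-1)nd.$$
In step~3 it is at most $1+(|\cP|-1)(n-1)d$. This proves the claim. As
each call has at most $d+1$ direct subcalls, the total time is polynomial
in $n$ and $d$.

Given a slim set $\cP$, extend it to a tight set $\cP^+$, choose any
ranks, and compute $\cR(\cP^+)$. Its members are distinct binary
supertrees of $\cP$, so $d(\cP^+)$ is at most the number of these. By
Lemma~\ref{islands}, a search by nearest neighbour interchanges finds all
binary supertrees. The other supertrees are reached from them by
contracting one edge at a time, and all intermediate trees are supertrees.
Both searches take polynomial time for each tree found.
\epf

For $n-3$ quartets, $d(\cP)$ is the cross-ratio degree studied in
\cite{bell,ggs,go}. The proof shows that it can be computed in time
polynomial in $n$ and its own value.

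\section{Definitive Quartet Sets of Almost Minimum Size}\label{almost}

The construction for Theorem~\ref{sat} has two ingredients. The first one
makes a binary choice at many places at once and leaves the excess
unchanged.

\begin{lemma}\label{ring}
Let $\{w_i,w_i'\}$, $i\in\mathbb Z_r$, be $r\ge2$ disjoint cherries of a
binary tree $T$, and let $z_i$, $i\in\mathbb Z_r$, be new leaves. Then $T$
and the {\em ring} of quartets
$$z_iw_i\,|\,z_{i-1}w_i'\qquad(i\in\mathbb Z_r)$$
have exactly two supertrees. In the first, every $z_i$ is attached to the
pendant edge of $w_i$. In the second, every $z_i$ is attached to the
pendant edge of $w_{i+1}'$.
\end{lemma}
\pf
Both trees display the ring. In any supertree, delete the vertex that
corresponds to the common neighbour of $w_i$ and $w_i'$, and let $W_i$ and
$W_i'$ be the components containing these leaves. The $2r$ subtrees so
obtained are pairwise disjoint. One of the two paths of the $i$-th quartet
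avoids the deleted vertex, so $z_i\in W_i$ or $z_{i-1}\in W_i'$. Thus
$z_i\in W_i$ implies $z_{i+1}\in W_{i+1}$. Hence one of the two
alternatives holds for all $i$, and it determines the tree.
\epf

The second ingredient tests any number of conditions and lowers the excess
by only one. Let $T$ be a binary tree with leaves $\ell$ and $\rho$.
Suppose that the path from $\ell$ to $\rho$ has consecutive vertices
$u_1,\dots,u_m,v_1,\dots,v_m$, adjacent to further leaves
$a_1,\dots,a_m,b_1,\dots,b_m$, respectively. Every other leaf branches off
before $u_1$ or after $v_m$, and we call it {\em left} or {\em right}
accordingly. For $1\le j\le m$, let $p_j$ and $\bar p_j$ be two such
leaves, one left and one right.

\begin{lemma}\label{chain}
Put $y_0=\rho$ and $y_{2m}=\ell$, and let $y_1,\dots,y_{2m-1}$ be new
leaves. Then $T$ and the {\em chain} of quartets
$$y_{2j-1}p_j\,|\,y_{2j-2}b_j,\qquad y_{2j}a_j\,|\,y_{2j-1}\bar p_j
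\qquad(1\le j\le m)$$
are compatible if and only if every $p_j$ is left. In that case they
define the tree obtained by attaching $y_1,\dots,y_{2m-1}$ at distinct
points of the edge $v_1u_m$, in this order from $v_1$ to $u_m$.
\end{lemma}
\pf
If every $p_j$ is left, the stated tree displays the chain. Conversely,
consider a supertree. Order the vertices of its path from $\ell$ to
$\rho$, and let $h(y)$ be the vertex of this path nearest to a leaf $y$.
We use the following rule. If $yy'|ww'$ is displayed and the path from $w$
to $w'$ contains a vertex $c$ of the ordered path, then $h(y)$ and $h(y')$
are both smaller than, both equal to, or both greater than $c$.

Suppose that the path from $y_{2j-2}$ to $b_j$ contains $v_1$, as it does
for $j=1$. If $p_j$ is left, then $h(y_{2j-1})<v_1$. The path from
$y_{2j-1}$ to $\bar p_j$ then contains $v_1$, so $h(y_{2j})<v_1$. If $p_j$
is right, then $h(y_{2j-1})>v_1$. The path from $y_{2j-1}$ to $\bar p_j$
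then contains $u_j$, so $h(y_{2j})=u_j$. In both cases the supposition
carries over to $j+1$, so these conclusions hold for all $j$.

Next suppose that $h(y_{2j-2})=u_{j-1}$ and that $p_j$ is left. The path
from $y_{2j-2}$ to $b_j$ contains $u_j$, so $h(y_{2j-1})<u_j$. Hence the
path from $y_{2j-1}$ to $\bar p_j$ contains $u_j$, and again
$h(y_{2j})=u_j$. Consequently, if any $p_j$ is right, then
$h(y_{2m})=u_m$, contradicting $y_{2m}=\ell$.

So all $p_j$ are left, and $h(y_i)<v_1$ for $i\ge1$. The $i$-th quartet
has the form $y_i\alpha_i|y_{i-1}\gamma_i$ with $h(\alpha_i)\le u_m$ and
$h(\gamma_i)\ge v_1$. The path from $y_{2m}$ to $\alpha_{2m}=a_m$ contains
$u_m$. Applying the rule backwards along the chain gives $h(y_i)>u_m$ for
$i<2m$. The two paths of the $i$-th quartet are now disjoint only if
$h(y_i)<h(y_{i-1})$, and this determines the supertree.
\epf

\noindent{\em Proof of Theorem \ref{sat}: }
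Let $\varphi$ have clauses $C_1,\dots,C_m$. We assume, as usual, that each
clause is non-empty and has distinct variables, and that every variable
occurs. Order the variables, and order the literals of each clause
accordingly.

Every clause gets a positive and a negative {\em track}. If the clause has
$k$ literals, each of its tracks has its own leaves $f_0,\dots,f_k$,
called {\em anchors}. On the positive track, $f_0$ is to be right and the
other anchors left. On the negative track the sides are reversed. Let
$c_1,c_2,\dots$ be the sequence
$$\ell,\ \mbox{left anchors},\ a_1,\dots,a_m,\ b_1,\dots,b_m,\
\mbox{right anchors},\ \rho.$$
We start $Q$ with the quartets $c_ic_{i+1}|c_{i+2}c_{i+3}$. These are
successive doublings, and they define the caterpillar with this order of
leaves. Then we double every anchor, using its two neighbours in the
sequence. Each track has a {\em current leaf}, which is initially $f_0$.

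Process the variables in order. If a variable $t$ occurs in the $i$-th
literal of a clause, then each track of this clause supplies two cherries,
that of $f_i$ and that of its current leaf. List all cherries supplied for
$t$, giving those of one track the indices $2g-1$ and $2g$. The cherry of
$f_i$ comes first if the literal is $t$, and second if it is $\neg t$. Add
the ring on this list, and interpret its first and second supertree as $t$
being true and false. The leaf $z_{2g-1}$ becomes the current leaf of its
track. If the clause has further literals, double this leaf by
$$z_{2g-1}z_{2g-1}'\,|\,w_{2g-1}w_{2g}',$$
which is a doubling in both supertrees. Every cherry is used in just one
ring and is undisturbed until then.

By Lemma~\ref{ring}, the quartets so far have exactly one supertree
$T_\sigma$ for each assignment $\sigma$, and these trees are binary and
distinct. A new current leaf lies on the side of $f_i$ if the literal is
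true, and on the side of the previous current leaf otherwise. Let $p_j$
and $\bar p_j$ be the last current leaves of the positive and negative
track of $C_j$. They lie on opposite sides in every $T_\sigma$, and $p_j$
is left exactly when $\sigma$ satisfies $C_j$. We complete $Q$ by adding
the chain. Lemma~\ref{chain} gives the required bijection, and both of its
directions are computable in polynomial time.

The number $n$ of leaves is linear in the length of $\varphi$. The
caterpillar has three more leaves than quartets. A doubling or a ring adds
equally many of each, and the chain adds one more quartet than leaves.
Hence $|Q|=n-2$. An anchor lies in at most four caterpillar quartets,
three doublings of anchors, one ring quartet and one later doubling. All
other leaves lie in fewer than nine quartets.

It remains to show that a non-empty $Q'\subseteq Q$ of negative excess
equals $Q$. Divide $Q$ into {\em blocks} in order of construction: the
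caterpillar, the later doublings and the rings, and the chain. The
{\em surplus} of a block is the number of its new leaves in $L(Q')$ minus
the number of its quartets in $Q'$. The surpluses add up to
$\exc(Q')+3\le2$. A doubling or ring has non-negative surplus. Its surplus
is zero only if the block lies in $Q'$ or none of its new leaves lies in
$L(Q')$. The chain has surplus $-1$ if it lies in $Q'$, and non-negative
surplus otherwise.

Any $k\ge1$ quartets of one block cover at least $k+3$ leaves. For a ring
or the chain, this holds because each quartet has a leaf that lies in no
other quartet of the block. Apply this to the first block that meets $Q'$.
If the chain were not contained in $Q'$, every later block would add at
least as many leaves as quartets, giving $\exc(Q')\ge0$. So the chain lies
in $Q'$, and $\ell,\rho,a_1\in L(Q')$.

The caterpillar therefore has surplus at least three. It must then have
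surplus exactly three, and every doubling and ring has surplus zero. Each
doubling and ring has a new leaf that occurs in a later block. By
backward induction, all these blocks lie in $Q'$. Thus $L(Q')$ contains
all leaves of the caterpillar, and surplus three forces all its quartets
into $Q'$. Hence $Q'=Q$.
\epf

Fewer than $n-3$ quartets never define a tree on $n$ taxa \cite{s92}, and
the case of $n-3$ quartets is polynomial \cite{bbds}. Part (a) of the next
corollary covers every other fixed excess.

\begin{corollary}\label{hard}
\begin{enumerate}
\item[(a)] For every fixed $k\ge1$, it is coNP-complete to decide whether
a set of $n-3+k$ quartets defines a given binary tree on $n$ taxa.
\item[(b)] Compatibility is NP-complete for quartet sets all of whose
proper subsets are slim. In particular, it is NP-complete to decide
whether some supertree of a slim set displays a given quartet.
\item[(c)] Unless ${\rm NP}={\rm RP}$, no polynomial algorithm finds the
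supertree of every definitive set of $n-2$ quartets on $n$ taxa.
\end{enumerate}
\end{corollary}
\pf
A supertree, or a second supertree, is a certificate. Part (b) is
immediate from Theorem~\ref{sat}. Part (c) follows because finding the
solution of every uniquely satisfiable formula in polynomial time implies
${\rm NP}={\rm RP}$ \cite{vv}.

For (a), take a formula $\varphi_0$ with variables $t_1,\dots,t_s$. Let
$\varphi$ have the clauses $t_0\vee C$ for the clauses $C$ of $\varphi_0$,
and $\neg t_0\vee t_i$ for $1\le i\le s$. The all-true assignment
satisfies $\varphi$, and it is the only one that does so if and only if
$\varphi_0$ is unsatisfiable. Theorem~\ref{sat} gives the case $k=1$. For
larger $k$, we may assume that $\varphi_0$ is large and add $k-1$ further
quartets displayed by the caterpillar.
\epf

We end with a consequence that needs no assumption on complexity classes.
An {\em inference rule of order $r$} derives a quartet $q$ from at most
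$r$ quartets, provided that every tree on the given taxa that displays
them also displays $q$. From a definitive set of $n-3$ quartets, repeated
use of rules of order two yields all quartets of the tree \cite{bbds}.

\begin{corollary}
There is an $\varepsilon>0$ with the following property. For infinitely
many $n$, some set of $n-2$ quartets defines a tree on $n$ taxa, but
repeated use of all rules of order at most $\varepsilon n$ does not yield
all quartets of that tree.
\end{corollary}
\pf
There are unsatisfiable 3-CNF formulas $\varphi_0$ with $s$ variables and
$O(s)$ clauses for which every resolution refutation has width
$\Omega(s)$, that is, contains a clause with $\Omega(s)$ literals
\cite{bw}. Form $\varphi$ as in the previous proof. The corresponding set
$Q$ is definitive, and $n=O(s)$.

For every assignment $\sigma$, attach the leaves $y_i$ to $T_\sigma$ as in
Lemma~\ref{chain}, whether or not $\sigma$ satisfies $\varphi$. For a
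quartet $q$, let $B_q(\sigma)$ state that the resulting tree displays $q$.
Every leaf of a ring or doubling was attached next to an earlier leaf.
Tracing its attachments back to an anchor involves only the variables of
at most two clauses. These attachments, for the four leaves of $q$,
determine the restriction to them. Since clauses have at most four
literals, $B_q$ depends on at most 32 variables.

For $q\in Q$, the statement $B_q$ is always true or follows from one
clause of $\varphi$. If a rule derives $q$ from $q_1,\dots,q_r$, then
$B_{q_1},\dots,B_{q_r}$ imply $B_q$, and together these statements involve
at most $32(r+1)$ variables. Write every $B_q$ as a conjunction of clauses
in its own variables. Resolution is complete for consequences. By
induction, if rules of order $r$ yield $q$, then every clause of $B_q$ has
a subclause that is derivable from $\varphi$ in width $32(r+1)$.

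Take $q=z_1w_1|w_2w_2'$, with leaves from the ring of $t_0$. Then $B_q$ is
$t_0$, so the tree defined by $Q$ displays $q$. If rules of order $r$
yield $q$, then setting $t_0$ to false gives a refutation of $\varphi_0$
of width at most $32(r+1)$. Hence $r=\Omega(n)$.
\epf

\begin{thebibliography}{99}

\bibitem{bw} E. Ben-Sasson and A. Wigderson, Short proofs are
narrow---resolution made simple, {\em J. ACM} 48 (2001), 149--169.

\bibitem{bbds} S. B\"ocker, D. Bryant, A. Dress and M. Steel, Algorithmic
aspects of tree amalgamation, {\em J. Algorithms} 37 (2000), 522--537.

\bibitem{bds} S. B\"ocker, A. Dress and M. Steel, Patching up $X$-trees,
{\em Ann. Comb.} 3 (1999), 1--12.

\bibitem{bls} M. L. Bonet, S. Linz and K. St. John, The complexity of
finding multiple solutions to betweenness and quartet compatibility,
arXiv:1101.2170.

\bibitem{bell} J. Brakensiek, C. Eur, M. Larson and S. Li, Kapranov
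degrees, arXiv:2308.12285.

\bibitem{ceh} O. Chernomor, C. Elgert and A. von Haeseler, Identifying
equally scoring trees in phylogenomics with incomplete data using
Gentrius, preprint.

\bibitem{ggs} M. Gallet, G. Grasegger and J. Schicho, Counting
realizations of Laman graphs on the sphere, {\em Electron. J. Combin.} 27
(2020).

\bibitem{go} C. Goldner, Counting tropical rational curves with
cross-ratio constraints, {\em Math. Z.} 297 (2021), 133--174.

\bibitem{glrs} S. T. Griffin, J. Levinson, R. Ramadas and R. Silversmith,
Degenerations in tropical compactifications and tropical intersection
theory of $\overline M_{0,n}$, arXiv:2604.15511.

\bibitem{gls} M. Gr\"otschel, L. Lov\'asz and A. Schrijver, The ellipsoid
method and its consequences in combinatorial optimization,
{\em Combinatorica} 1 (1981), 169--197.

\bibitem{g} S. Gr\"unewald, Slim sets of binary trees, arXiv:1006.5280.

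\bibitem{hs} M. Habib and J. Stacho, Unique perfect phylogeny is NP-hard,
arXiv:1011.5737.

\bibitem{hms} K. T. Huber, V. Moulton and M. Steel, Phylogenetic
flexibility via Hall-type inequalities and submodularity,
arXiv:1710.08946.

\bibitem{j} A. N. Jensen, Tropical homotopy continuation,
arXiv:1601.02818.

\bibitem{jk} T. Jord\'an and V. E. Kaszanitzky, Sparse hypergraphs with
applications in combinatorial rigidity, {\em Discrete Appl. Math.} 185
(2015), 93--101.

\bibitem{ke} S. Keel, Intersection theory of moduli space of stable
$n$-pointed curves of genus zero, {\em Trans. Amer. Math. Soc.} 330
(1992), 545--574.

\bibitem{kn} F. F. Knudsen, The projectivity of the moduli space of stable
curves, II, {\em Math. Scand.} 52 (1983), 161--199.

\bibitem{nw} M. P. Ng and N. C. Wormald, Reconstruction of rooted trees
from subtrees, {\em Discrete Appl. Math.} 69 (1996), 19--31.

\bibitem{se} F. Serrano, Extension of morphisms defined on a divisor,
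{\em Math. Ann.} 277 (1987), 395--413.

\bibitem{s92} M. Steel, The complexity of reconstructing trees from
qualitative characters and subtrees, {\em J. Classification} 9 (1992),
91--116.

\bibitem{vv} L. G. Valiant and V. V. Vazirani, NP is as easy as detecting
unique solutions, {\em Theoret. Comput. Sci.} 47 (1986), 85--93.

\end{thebibliography}

\end{document}
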